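# Finiteness of minimal atoms from the ascending chain condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanda proved that a Grothendieck category with a noetherian generator, and a noetherian abelian category with a generator, have only finitely many minimal atoms. We give a short proof from the definitions, using only kernels, images and the ascending chain condition. It treats both cases at once, and it applies to any abelian category with a noetherian object that maps nontrivially to every nonzero object. The same argument shows that every atom lies above a minimal atom and that minimal atoms have compressible representatives.

## 1. Introduction

### Previous results

Atoms were introduced by Storrer [St], and Kanda [K1, K2] developed them as the points of an abelian category. For modules over a commutative ring, the poset of atoms is the poset of prime ideals. The following theorem therefore generalizes the finiteness of the set of minimal primes of a commutative noetherian ring.

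**Theorem A** (Kanda [K3, Theorem 1.1]). *Let $\mathcal A$ be a Grothendieck category with a noetherian generator, or a noetherian abelian category with a generator. Then $\mathcal A$ has only finitely many minimal atoms.*

Kanda also shows that every atom lies above a minimal one, and that every minimal atom is represented by a compressible object.

For modules over a right noetherian ring, Theorem A also follows from Beachy's bijection between maximal torsion radicals and minimal prime ideals [Be], as explained in [K3]. Kanda [K4] later extended that bijection to Grothendieck categories with a noetherian generator and exact products, building on the results of [K3]. The proof in [K3] is the only one I know of Theorem A in full generality.

### What is new

Call an object $U$ a *weak generator* if $\operatorname{Hom}(U,M)\neq0$ for every $M\neq0$. A generator is a weak generator, since it distinguishes $\mathrm{id}_M$ from $0$. So both cases of Theorem A are contained in the following result.

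**Theorem B.** *Let $\mathcal A$ be an abelian category with a noetherian weak generator. There are finitely many noetherian, monoform, compressible objects $C_1,\dots,C_n$ such that:*

1. *every nonzero object receives a nonzero morphism from some $C_i$;*
2. *every atom $\alpha$ satisfies $\overline{C_i}\le\alpha$ for some $i$.*

*Hence the minimal atoms are the minimal elements of the finite set $\{\overline{C_1},\dots,\overline{C_n}\}$. In particular, there are finitely many of them, each has a compressible representative, and every atom lies above one of them.*

The main contribution is the proof. Its new step is Lemma 2, which produces compressible objects directly, without reference to atoms. Statement (1) and the weaker hypothesis also go beyond [K3]. Sections 2 and 3 use no result from the literature.

## 2. Definitions

We use the definitions of [K3]. Let $\mathcal A$ be an abelian category. An object is *noetherian* if its subobjects satisfy the ascending chain condition. This property passes to subobjects and quotients.

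A nonzero object $H$ is

- *compressible* if it embeds in each of its nonzero subobjects;
- *monoform* if, for every nonzero $L\subseteq H$, no nonzero object embeds in both $H$ and $H/L$.

Two facts are immediate. A nonzero subobject of a monoform object is monoform. A nonzero endomorphism $f$ of a monoform object $H$ is a monomorphism, because $\operatorname{Im}f$ embeds in both $H$ and $H/\operatorname{Ker}f$.

Two monoform objects are *equivalent* if some nonzero object embeds in both. An *atom* is an equivalence class $\overline H$. The *support* $\operatorname{ASupp}X$ of an object $X$ consists of the atoms of its monoform subquotients. Atoms are partially ordered by

$$
\alpha\le\beta\iff\text{every support that contains $\alpha$ also contains $\beta$.}
$$

This is the specialization order of [K3]: it says that $\alpha$ lies in the closure of $\{\beta\}$ in the topology whose basic open sets are the supports. The appendix recalls the standard checks that these definitions give an equivalence relation and a partial order.

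## 3. The proof

The first lemma is well known [K1, Theorem 2.9].

**Lemma 1.** *Every nonzero noetherian object $Y$ has a monoform subobject.*

*Proof.* Choose $K\subseteq Y$ maximal such that some nonzero subobject $X/K$ of $Y/K$ embeds in $Y$. This is possible because $K=0$ qualifies. If $K\subsetneq L\subseteq X$, an object that embeds in both $X/K$ and $X/L$ embeds in both $Y$ and $Y/L$, so it is zero by maximality. Thus $X/K$ is monoform. ∎

Now let $U$ be a noetherian weak generator. Let $\mathcal C$ be the class of objects that are noetherian, monoform and compressible.

**Lemma 2.** *Every nonzero object receives a nonzero morphism from an object of $\mathcal C$.*

*Proof.* For $T\subseteq U$, put

$$
\mathcal F(T)=\{\,N\neq0 \mid \operatorname{Hom}(S,N)=0\text{ for all }S\in\mathcal C\cup\{T\}\,\}.
$$

Suppose the lemma fails, that is, $\mathcal F(0)\neq\varnothing$. Choose $T$ maximal with $\mathcal F(T)\neq\varnothing$, and put $Y=U/T$. Since $U$ is a weak generator, $Y\ne0$. We claim that

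$$
\operatorname{Hom}(X,N)\neq0\qquad\text{for all nonzero }X\subseteq Y\text{ and all }N\in\mathcal F(T).\tag{$*$}
$$

Indeed, write $X=T'/T$. By maximality $N\notin\mathcal F(T')$, so there is a nonzero morphism $T'\to N$. It vanishes on $T$, so it factors through $X$.

Next, $Y\in\mathcal F(T)$. Otherwise some $S\in\mathcal C\cup\{T\}$ maps onto a nonzero $X\subseteq Y$. For any $N\in\mathcal F(T)$, $(*)$ then gives a nonzero composite $S\twoheadrightarrow X\to N$, which is impossible. It follows that every nonzero subobject of $Y$ also lies in $\mathcal F(T)$.

By Lemma 1, $Y$ has a monoform subobject $H$. For each nonzero $L\subseteq H$, we may apply $(*)$ with $X=H$ and $N=L$. This gives a nonzero morphism $H\to L$, which is a monomorphism because $H$ is monoform. So $H$ is compressible, and $H\in\mathcal C$. But $H\in\mathcal F(T)$ as well, so $\operatorname{Hom}(H,H)=0$, a contradiction. ∎

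**Proof of Theorem B.** Put $U_0=0$. As long as $U_{i-1}\neq U$, use Lemma 2 to choose a nonzero morphism $C_i\to U/U_{i-1}$ with $C_i\in\mathcal C$, and write its image as $U_i/U_{i-1}$. Since $U$ is noetherian, the process stops:

$$
0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_n=U.
$$

(1) Given $M\neq0$, choose a nonzero $f\colon U\to M$, and let $i$ be least with $f(U_i)\neq0$. Then $f$ induces a nonzero composite $C_i\twoheadrightarrow U_i/U_{i-1}\to M$.

(2) Write $\alpha=\overline M$ with $M$ monoform. By (1), there is a nonzero morphism $C_i\to M$ for some $i$. Its image $I$ is monoform and represents $\alpha$. Suppose that $\overline{C_i}\in\operatorname{ASupp}X$. Then some nonzero subobject of $C_i$ is isomorphic to a subquotient of $X$. By compressibility so is $C_i$, and therefore so is its quotient $I$. Thus $\alpha\in\operatorname{ASupp}X$, which proves $\overline{C_i}\le\alpha$.

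By (2), every minimal atom is one of the $\overline{C_i}$. Conversely, let $\overline{C_j}$ be minimal among the $\overline{C_i}$, and let $\alpha\le\overline{C_j}$. Then (2) gives $\overline{C_i}\le\alpha\le\overline{C_j}$ for some $i$, so $\alpha=\overline{C_j}$. ∎

## 4. Comparison and remarks

**The earlier proof.** The argument of [K3, §3] has four stages.

1. For a minimal atom $\alpha$, it passes to the localized category $\mathcal A_\alpha$, where the generator has finite length by [K2, Propositions 6.6 and 3.7]. Lifting a composition series back to $\mathcal A$ leads to a compressible representative of $\alpha$.
2. It obtains a minimal atom below each atom from [K2, Proposition 4.7]. It then shows that the minimal atoms form a closed discrete subspace.
3. It realizes this subspace as the atom spectrum of a second quotient category, using [K2, Theorem 5.17] and the classification of localizing subcategories. The finite length criterion is then applied again.
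4. It reduces the case of a noetherian abelian category to the Grothendieck case, using Gabriel's correspondence between the two kinds of category and a comparison of their atom spectra.

Quasi-compactness of the atom spectrum could be used to shorten stage 3, but one would still need to prove separately that there are enough minimal atoms and that they have compressible representatives.

The proof above reverses the order: it constructs the compressible objects first and finds the minimal atoms among them. It needs no quotient categories, topology, classification theorem, composition series or infinite direct sums.

**Sources of the ideas.** The use of compressible objects for this problem is due to Kanda [K3]. So is the device of following a morphism out of the generator along a filtration. The choice of $T$ in Lemma 2 is modelled on the classical argument that a maximal annihilator is prime, and the chain $(U_i)$ is modelled on prime filtrations. Property $(*)$, applied to subobjects of $Y$, is a variant of the primeness condition of Bican, Jambor, Kepka and Němec [BJKN]. The observation that a monoform module mapping nontrivially to each of its nonzero submodules is compressible is familiar from Zelmanowitz's work [Z].

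**The hypothesis.** The hypothesis of Theorem B is necessary for conclusion (1), since (1) makes $C_1\oplus\dots\oplus C_n$ a noetherian weak generator.

It is also strictly weaker than the hypothesis of Theorem A. In the category of finite abelian $p$-groups, $\mathbb Z/p$ is a weak generator. There is no generator, because a group killed by $p^k$ cannot distinguish multiplication by $p^k$ on $\mathbb Z/p^{k+1}$ from zero.

**Morphisms and embeddings.** In Lemma 2, "nonzero morphism" cannot be strengthened to "monomorphism". As recalled in [K3, §2], Goodearl constructed a noetherian ring with a monoform module that has no compressible submodule.

## Appendix: the standard checks on the definitions

*Equivalence of monoform objects is an equivalence relation.* Only transitivity needs proof. Any two nonzero subobjects $L,L'$ of a monoform object $H$ intersect nontrivially, since otherwise $L'$ embeds in $H/L$. So if $L$ embeds in $H_1$ and $L'$ embeds in $H_2$, the nonzero object $L\cap L'$ embeds in both.

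*The relation $\le$ is a partial order.* Only antisymmetry needs proof. Let $\alpha=\overline H\le\beta$ with $\alpha\ne\beta$. Then $\beta$ is represented by a subquotient $X/L$ of $H$, and $L\neq0$ because $\beta\neq\alpha$. So $\beta\in\operatorname{ASupp}(H/L)$. Every subquotient of $H/L$ embeds in $H/L'$ for some $L'\supseteq L$. Since $H$ is monoform, it follows that $\alpha\notin\operatorname{ASupp}(H/L)$. Hence $\beta\not\le\alpha$.
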